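\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A direct proof of the filling criterion for the Lorentzian hyperquadric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biquard characterized the fillable small deformations of the CR hyperquadric of signature $(1,n-2)$ in $P^n$, and showed that they have infinite codimension. We give a self-contained proof, the same for all $n\geq2$, which needs neither a slice for the contactomorphism group nor a deformation theory of CR structures. The obstructions are realized by an explicit vector space of CR structures and detected by one $L^2$ inequality.
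\end{abstract}

Let $N$ be a compact complex manifold with Levi nondegenerate boundary, and perturb the CR structure of $\partial N$. The \emph{filling problem} asks whether a small perturbation of the complex structure of $N$ induces the new CR structure. The general positive result is the following \cite{Kir79}.

\begin{thm*}[Kiremidjian]
Suppose that $H^2_c(N,T^{1,0}N)=0$ and that the number of positive eigenvalues of the Levi form is not $1$. Then the filling problem can be solved for every small perturbation.
\end{thm*}

We are concerned with the model for the excluded case.

\begin{example}
Write the points of $P^n$ as $[z:w]$, with $z\in\C^2$ and $w\in\C^{n-1}$, and put
\[
N=\{|z|\leq|w|\},\qquad X=\partial N=\{|z|=|w|\}.
\]
The Levi form has signature $(1,n-2)$. The circle acts on $X$ by $\zeta\cdot[z:w]=[\zeta z:w]$.
\end{example}

For $n=2$ this is the ball. The problem was solved in \cite{BE90,Eps92,Lem92,Bla94}; see \cite{CE20} for a more recent treatment. Biquard solved it for $n=3$ in \cite{Biq02a}, and for all $n$ in \cite[Th\'eor\`eme 0.2]{Biq02b}. We know of no other proof for $n\geq3$. The purpose of this note is to give a simpler one.

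All objects are smooth, and all neighbourhoods are taken in the $C^\infty$ topology. By Gray's theorem we may assume that a small deformation keeps the contact distribution $H$ of $X$. Its space of $(0,1)$-vectors is then the graph of a tensor $\phi:H^{0,1}\to H^{1,0}$, and this graph is required to be involutive. For a contactomorphism $\alpha$, let $\alpha^*\phi$ be the tensor of the pulled back structure. The Fourier coefficients of $\phi$ are defined by $\zeta^*\phi=\sum\zeta^k\phi_k$, and we call $\phi$ \emph{nonnegative} if $\phi_k=0$ for all $k<0$. A \emph{filling} of $\phi$ is an integrable almost complex structure on $N$ which induces $\phi$. Standard complex structures are denoted by $J_0$.

\begin{thm}[Biquard]\label{main}
Let $n\geq2$. A small deformation $\phi$ of $X$ is fillable if and only if it is nonnegative modulo contactomorphisms, and the space of obstructions has infinite dimension. Precisely:
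\begin{enumerate}
\item Let $\cU$ be a neighbourhood of $J_0$. If $\phi$ is close enough to $0$, and $\alpha^*\phi$ is nonnegative for a contactomorphism $\alpha$ close enough to the identity, then $\phi$ has a filling in $\cU$.
\item Let $\mathcal G$ be a neighbourhood of the identity in the contactomorphism group. If $\phi$ has a filling close enough to $J_0$, then $\alpha^*\phi$ is nonnegative for some $\alpha\in\mathcal G$.
\item There is an infinite dimensional vector space $W$ of tensors, all with involutive graph, with the following property. For each $\varepsilon>0$ there is a neighbourhood $\cU$ of $J_0$ such that every $\phi$ with a filling in $\cU$ satisfies, in $L^2$,
\[
|\langle\phi,\psi\rangle|\leq\varepsilon\|\phi\|\,\|\psi\|\qquad\text{for all }\psi\in W.
\]
In particular, for $\varepsilon<1$, no nonzero element of $W$ has a filling in $\cU$.
\end{enumerate}
\end{thm}

The proof in \cite{Biq02b} takes from \cite{Biq02a} a filling criterion for disc bundles, a parametrization of the contactomorphism group in Folland--Stein spaces, and a slice theorem (the Coulomb gauge). It then shows that the integrable tensors form a Hilbert manifold. This rests on the vanishing of a second cohomology group, which needs an extra argument in dimension $9$ and fails in dimension $7$. Finally it computes the cokernel of the infinitesimal action. We use none of these results, and we do not reconstruct the slice or the manifold structure.

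The main simplification is in section \ref{sec-obs}. There is a \emph{linear} space of solutions of the integrability equation, so no nonlinear equation has to be solved to produce examples. The inequality in (3) holds without fixing a gauge, so no slice is needed to show that these examples are not fillable.

For (1) and (2) the strategy is the known one. Extension along discs is due to Bland and Duchamp \cite{BD91}. The circle action comes from Lempert's stationary discs \cite{Lem81}, as in \cite{Lem92,Bla94,Biq02a}. In section \ref{sec-circle} we construct the discs directly in $N$, without blowing up, and the criterion follows from Schwarz reflection and Cramer's rule. Section \ref{sec-fill} includes a proof that the filling remains close to $J_0$ after blowing down.

\section{The centre of $N$}

\subsubsection*{Conventions}

The topologies being metrizable, it suffices to prove the theorem for sequences. We omit the index. Thus $J\to J_0$ denotes a sequence converging in $C^\infty$, assertions are made for large index, and constants $C$ do not depend on the index. By the open mapping theorem, a continuous linear surjection of Fr\'echet spaces lifts sequences tending to $0$ to sequences tending to $0$. We apply this to $\db$, and to Borel's theorem that every formal Taylor series along a submanifold is that of a smooth function.

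The \emph{centre} of $N$ is $Z=\{z=0\}=P^{n-2}$, with normal bundle $\cO(1)^2$. The manifold $X$ is the unit circle bundle of $L=\cO(-1,1)$ over $B=P^1\times P^{n-2}$. Let $D\subset L$ be the closed disc bundle and $E$ the zero section. The map $\beta:D\to N$ given by $\beta(\zeta x)=\zeta\cdot x$, for $x\in X$ and $|\zeta|\leq1$, is the blow-up along $Z$.

\subsubsection*{Persistence of submanifolds}

We need Kodaira's stability theorem \cite{Kod63} for sequences instead of families. The proof is the usual argument of Kuranishi.

\begin{lem}\label{kodaira}
Let $S$ be a compact complex submanifold of $(M,J_0)$ whose normal bundle $Q$ satisfies $H^1(S,Q)=0$. If complex structures $J$ tend to $J_0$, there are diffeomorphisms $g\to\id$, supported near $S$, such that $S$ is complex for $g^*J$.
\end{lem}

\begin{proof}
Identify smoothly a neighbourhood of $S$ with a neighbourhood of the zero section of $Q$. For a small section $s$, let $g_s$ be the fibrewise translation by $s$, cut off away from $S$. The $(0,1)$-vectors of $g_s^*J$ form the graph of a tensor $\mu:T^{0,1}M\to T^{1,0}M$. Let $\Phi(s)\in\Omega^{0,1}(S,Q)$ be the normal part of $\mu|_{T^{0,1}S}$. If $\Phi(s)=0$, then $S$ is complex for $g_s^*J$.

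The operator $\Phi$ has order one. For $J=J_0$ it vanishes at $0$, with differential $-\db$. Apply the implicit function theorem in H\"older spaces, orthogonally to the holomorphic sections. With elliptic regularity, it gives smooth solutions $s\to0$ of $\db^*\Phi(s)=0$.

Take holomorphic coordinates adapted to $S$, and write the integrability of $\mu$ for tangential indices $a,b$ and a normal index $\nu$:
\[
\partial_{\bar a}\mu_b^\nu-\partial_{\bar b}\mu_a^\nu=\sum_i(\mu_b^i\partial_i\mu_a^\nu-\mu_a^i\partial_i\mu_b^\nu).
\]
Along $S$, each term on the right contains a component of $\Phi$ or a tangential derivative of one. Hence $\|\db\Phi\|_{L^2}\leq o(1)\|\Phi\|_{H^1}$. On the other hand $\db^*\Phi=0$ and $H^1(S,Q)=0$ give $\|\Phi\|_{H^1}\leq C\|\db\Phi\|_{L^2}$. So $\Phi=0$.
\end{proof}

\begin{cor}\label{rigid}
Consider complex structures $J_B$ on $B$, and holomorphic structures on $L$ over $(B,J_B)$, both tending to the standard ones. They are carried to the standard ones by smooth bundle automorphisms of $L$, covering diffeomorphisms of $B$ and tending to the identity.
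\end{cor}

\begin{proof}
Since $H^1(B,TB)=0$, the lemma applies to the diagonal of $B\times B$ and to $J_0\times J_B$. It gives the graph of a biholomorphism tending to the identity, which we lift to $L$ by parallel transport. The two $\db$-operators of $L$ now differ by a closed $(0,1)$-form tending to $0$. Since $H^1(B,\cO)=0$, this form is $\db u$ with $u\to0$, and multiplication by $e^u$ conjugates the two operators.
\end{proof}

\section{Filling}\label{sec-fill}

We prove (1). Diffeomorphisms of $X$ tending to the identity extend to diffeomorphisms of $N$ tending to the identity. So we may suppose that $\phi\to0$ is itself nonnegative.

\subsubsection*{Extension along the discs}

Let $(b,\zeta)$ be local holomorphic coordinates on $L$, with $\zeta$ linear on the fibres. The horizontal lifts $e_c=\partial_{b_c}+\Gamma_c(b)\zeta\partial_\zeta$ for the Chern connection restrict on $X$ to an invariant frame of $H^{1,0}$. Write $\phi(\bar e_a)=\sum\phi_a^ce_c$. By hypothesis the functions $\phi_a^c$ extend holomorphically to the discs of $D$. The fields
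\begin{equation}\label{V}
\partial_{\bar\zeta},\qquad V_a=\partial_{\bar b_a}+\sum\phi_a^ce_c
\end{equation}
span the $(0,1)$-vectors of an almost complex structure $J\to J_0$ on $D$. Since $V_a\equiv\bar e_a+\phi(\bar e_a)$ modulo $\partial_{\bar\zeta}$, it is globally defined and induces $\phi$.

On $X$, the bracket of two fields $\bar e_a+\phi(\bar e_a)$ lies in the graph of $\phi$ and has no $\partial_{\bar b}$ component, so it vanishes. Thus $[V_a,V_{a'}]$ vanishes on $X$. Its coefficients are holomorphic in $\zeta$, so it vanishes on $D$, and $J$ is integrable.

Setting $\zeta=0$ in the functions $\phi_a^c$ gives the limit of $J$ under the dilations of $L$. This limit is a holomorphic line bundle structure as in corollary \ref{rigid}. Pull $J$ back by the resulting automorphism, cut off so as to be the identity near $X$. Near $E$, the $(0,1)$-vectors are now spanned by $\partial_{\bar\zeta}$ and commuting fields
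\begin{equation}\label{V2}
V_a=\partial_{\bar b_a}+\zeta\,\xi_a,
\end{equation}
where $\xi_a\to0$ is a combination of the $\partial_{b_c}$ and $\zeta\partial_\zeta$ with coefficients holomorphic in $\zeta$.

\subsubsection*{Contraction}

That $E$ can be blown down is classical \cite{Nak71,FN72}, but we also need the result to tend to $J_0$. Call a tensor on $D$ \emph{flat} if it vanishes to infinite order along $E$. The derivatives of $\beta^{-1}$ grow at most like negative powers of the distance to $Z$. Hence flat tensors tending to $0$ descend to smooth tensors on $N$ tending to $0$.

\begin{lem}\label{formal}
Let $U=\{w_i\neq0\}\subset Z$. On a fixed neighbourhood of any compact subset of $P^1\times U\subset E$, there are embeddings $g\to\id$, equal to the identity on $E$, such that $g_*J-J_0$ is flat.
\end{lem}

\begin{proof}
Let $(y_1,y_2,u)$ be the affine coordinates of $N$ over $U$, with $y=z/w_i$. Each is a holomorphic function $c$ on $L|_{P^1\times U}$, homogeneous in $\zeta$ of degree $d=1$ or $0$. We construct a formal series $c+\sum_{k>d}c_k$ killed by the $V_a$, where $c_k\to0$ is a smooth section of $L^{-k}$, viewed as a function of degree $k$ in $\zeta$.

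Suppose that the $V_a$ kill the sum of the terms of degree less than $k$ up to an error $O(\zeta^k)$. The degree $k$ part of the error is a $(0,1)$-form $r_k\to0$ with values in $L^{-k}$. It is $\db$-closed, because the fields (\ref{V2}) commute. Since $H^1(P^1\times U,\cO(k))=0$ for $k\geq0$, we can solve $\db c_k=-r_k$ with $c_k\to0$, and the induction continues.

Borel's theorem gives smooth functions $\hat c\to c$ with these Taylor series, so that $\db_J\hat c$ is flat. By Taylor's formula $\hat y/\zeta$ is smooth and tends to $y/\zeta$, which does not vanish. Therefore $(\hat y,\hat u)=\beta\circ g$ for smooth maps $g\to\id$ equal to the identity on $E$. The coordinates $(y_1,y_2/y_1,u)$ and $(y_2,y_1/y_2,u)$ of the blow-up pull back by $g$ to functions with flat $\db_J$. This means that $g_*J-J_0$ is flat.
\end{proof}

Cover $Z$ by finitely many open sets $O_i\subset N$ over which the lemma gives maps $g_i$, and put $\gamma_i=\beta g_i\beta^{-1}$. These are homeomorphisms onto their images, smooth off $Z$, and they tend uniformly to the identity. Complete the cover of $N$ by a set $O_0$ whose closure avoids $Z$, with $\gamma_0=\id$. Let $J'=\beta_*J$ on $N\setminus Z$. After shrinking the $O_i$ slightly, we have two facts.

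First, $\gamma_{i*}J'$ extends smoothly across $Z$ and tends to $J_0$, because $g_{i*}J-J_0$ is flat.

Second, $\gamma_i\gamma_k^{-1}$ is smooth and tends to the identity in $C^\infty$. Indeed $g_ig_k^{-1}$ is $J_0$-holomorphic to infinite order along $E$. So the $\db$ of each component of $\gamma_i\gamma_k^{-1}$, computed off $Z$, extends to a smooth form tending to $0$. The components are bounded and $Z$ has real codimension $4$, so this form is their $\db$ in the sense of distributions. Elliptic regularity proves the claim.

Now embed $P^n$ in a Euclidean space, with nearest point projection $\rho$. Take a partition of unity $(\chi_i)$ subordinate to $(O_i)$, with $\chi_0=1$ near $X$, and set
\[
\gamma=\rho\Big(\sum(\chi_i\circ\gamma_i)\,\gamma_i\Big/\sum\chi_i\circ\gamma_i\Big).
\]
By the second fact, each $\gamma\gamma_k^{-1}$ tends to the identity in $C^\infty$. So $\gamma$ is a local homeomorphism of $N$, equal to the identity near $X$, and hence a homeomorphism. By the first fact, $\gamma_*J'$ extends smoothly to $N$ and tends to $J_0$. It is integrable by continuity, and it induces $\phi$. This proves (1).

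\section{The circle action}\label{sec-circle}

We prove (2). Let $J\to J_0$ be fillings of structures $\phi$. Since $H^1(Z,\cO(1)^2)=0$, lemma \ref{kodaira} allows us to assume that $Z$ is complex for $J$.

\subsubsection*{Stationary discs}

Let $\cP\to N$ be the bundle of $J$-complex tangent hyperplanes. Following Webster \cite{Web78}, embed $X$ in $\cP$ by $x\mapsto H_x$. Let $\Lambda\subset\cP$ consist of the hyperplanes at points of $Z$ which contain $TZ$. The automorphism $\frac12(1-JJ_0)$ of $TN$ conjugates $J_0$ to $J$, and preserves $H$ and $TZ$. It therefore identifies $(\cP,X,\Lambda)$ with the corresponding triple for $J_0$.

Only the complex structure of $\cP$ now varies, and it tends to the standard one. Indeed, on the bundle of $(1,0)$-forms, the $(0,1)$-vectors are the kernel of the differential of the tautological $1$-form.

For $x\in X$, consider holomorphic maps $f$ from the closed unit disc to $\cP$ such that
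\begin{equation}\label{disc}
f(S^1)\subset X,\qquad f(0)\in\Lambda,\qquad f(1)=x.
\end{equation}
For $J_0$ and $x=[z:w]$, a solution $f_x^0(\tau)$ is given by the point $[\tau z:w]$ and the hyperplane $\{[z':w']:\sum\bar z_iz_i'=\tau\sum\bar w_jw_j'\}$. The persistence of such discs is proved in the usual way; compare \cite{CGS03}.

\begin{lem}\label{discs}
In a fixed neighbourhood of $f_x^0$, problem (\ref{disc}) has a unique solution $f_x$. The map $(x,\tau)\mapsto f_x(\tau)$ is smooth and tends to $(x,\tau)\mapsto f^0_x(\tau)$.
\end{lem}

\begin{proof}
Extend the structure of $\cP$ slightly beyond the boundary, as an almost complex structure still tending to the standard one. A disc $C^1$-close to $f_x^0$ with boundary in $X$ lies over $N$, so the extension plays no role. We apply the implicit function theorem in H\"older spaces, with $x$ as a parameter, together with regularity for discs with totally real boundary \cite[Appendix B]{MS04}. It suffices to show that the linearized problem for $J_0$ is uniquely solvable.

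By the symmetry under $U(2)\times U(n-1)$, we may take $x=(1,0,0)$ in the affine coordinates
\[
t=z_1/w_1,\qquad y=z_2/w_1,\qquad u=(w_2,\dots,w_{n-1})/w_1.
\]
Write hyperplanes as $\ker(dt+p\,dy+q\cdot du)$. Then $f_x^0(\tau)=(\tau,0,0,0,0)$ and
\[
X=\{|t|^2+|y|^2=1+|u|^2,\ p=\bar y/\bar t,\ q=-\bar u/\bar t\},\qquad\Lambda=\{t=y=q=0\}.
\]
The linearized operator is $\db$, with the totally real boundary conditions
\[
\mathrm{Re}(\bar\tau\dot t)=0,\qquad\dot p=\tau\,\overline{\dot y},\qquad\dot q=-\tau\,\overline{\dot u}.
\]
Under these conditions $\db$ is onto: take the Cauchy transform, and correct the boundary values by holomorphic functions using Fourier series. Its kernel consists of
\begin{gather*}
\dot t=a+ib\tau-\bar a\tau^2,\qquad\dot y=c+d\tau,\qquad\dot p=\bar d+\bar c\tau,\\
\dot u=e+h\tau,\qquad\dot q=-\bar h-\bar e\tau,
\end{gather*}
with $b$ real. The condition at $\tau=0$ prescribes $a,c,h$. The value at $\tau=1$, which lies in $T_xX$, then prescribes $b,d,e$. This is the required unique solvability.
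\end{proof}

Let $F_x$ be the projection of $f_x$ to $N$. The hyperplanes $K_\tau=f_x(\tau)$ form a holomorphic subbundle $K$ of $F_x^*TN$. It is transverse to the derivative $F_x'$, as in the model. It equals $H$ on the boundary, and $K_0$ contains $TZ$.

\subsubsection*{The contactomorphism}

Put $\sigma_\theta(x)=F_x(e^{i\theta})$. By uniqueness, $f_{\sigma_\theta(x)}(\tau)=f_x(e^{i\theta}\tau)$. So $\sigma$ is a circle action on $X$, and it tends to the standard action. For $\xi\in T_xX$, let $A_\tau\xi$ be the derivative of $F_x(\tau)$ with respect to $x$ in the direction $\xi$. This is a holomorphic section of $F_x^*TN$, with $A_0\xi\in TZ$ and $A_{e^{i\theta}}\xi=d\sigma_\theta(\xi)$.

\begin{lem}
If $\xi\in H_x$, then $A_\tau\xi\in K_\tau$ for all $\tau$. In particular $\sigma$ preserves $H$.
\end{lem}

\begin{proof}
Write $A_\tau\xi\equiv c(\tau)F_x'(\tau)$ modulo $K_\tau$. The function $c$ is holomorphic and $c(0)=0$. On the boundary $TX=\mathbb R\,i\tau F_x'\oplus H$, so the holomorphic function $c/i\tau$ is real there. It is therefore constant. It vanishes at $\tau=1$, since $\xi\in H_x$.
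\end{proof}

Nearby actions of a compact group are conjugate \cite{Pal61}. Here, embed $X$ equivariantly in a Euclidean representation of the circle, with nearest point projection $\rho$. The map
\[
\kappa(x)=\rho\Big(\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}\cdot\sigma_\theta(x)\,d\theta\Big)
\]
tends to the identity and carries $\sigma$ to the standard action. Thus $\kappa_*H$ is an invariant contact structure tending to $H$. Moser's proof of Gray's theorem \cite{Gra59}, applied to invariant contact forms, gives equivariant diffeomorphisms $\lambda\to\id$ with $\lambda_*H=\kappa_*H$. Then $\alpha=\kappa^{-1}\lambda$ is a contactomorphism, $\alpha\to\id$, and
\begin{equation}\label{conj}
\alpha(e^{i\theta}\cdot x)=\sigma_\theta(\alpha(x)).
\end{equation}

\subsubsection*{Fourier coefficients}

Fix $x\in X$ and consider the disc $F_{\alpha(x)}$. Extend $A_\tau\circ d\alpha$ to a complex linear map $H_x\otimes\C\to(K_\tau,J)$. Let $A^+_\tau$ and $A^-_\tau$ be its restrictions to $H_x^{1,0}$ and $H_x^{0,1}$. Both are holomorphic in $\tau$.

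For $|\tau|=1$, by (\ref{conj}), this map is the differential of $x\mapsto\alpha(\tau\cdot x)$. Its kernel is therefore the graph of $\tau^*\alpha^*\phi$ at $x$, that is,
\begin{equation}\label{cramer}
(\tau^*\alpha^*\phi)_x=-(A^+_\tau)^{-1}A^-_\tau.
\end{equation}
In the model, $A^+_\tau=\mathrm{diag}(\tau,1,\dots,1)$ in the coordinates $(y,u)$. By the argument principle, $\det A^+$ has exactly one zero in the disc, and this zero is simple.

At $\tau=0$, both $A^+$ and $A^-$ take values in $TZ$, a hyperplane of $K_0$. So all maximal minors of $(A^+,A^-)$ vanish at $0$. These include $\det A^+$ and the numerators in Cramer's formula for (\ref{cramer}). The right side of (\ref{cramer}) is thus holomorphic in the whole disc. Hence $\alpha^*\phi$ is nonnegative, which proves (2).

\section{Obstructions}\label{sec-obs}

\subsubsection*{A linear space of CR structures}

The manifold $X$ is the quotient of $\Sigma=\{|z|=|w|=1\}\subset\C^{n+1}$ by the diagonal circle. We now write $x=(z,w)$ for the position vector of $\Sigma$, and use the product of the round metrics. A function $u$ on $\Sigma$ has \emph{degree} $d$ if $u(\lambda x)=\lambda^du(x)$, and \emph{weight} $k$ if $u(\zeta z,w)=\zeta^ku(z,w)$. Put
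\[
Y_0=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2},
\]
and let $Y_1,\dots,Y_m$ be the fields $\bar w_j\partial_{w_i}-\bar w_i\partial_{w_j}$ for $i<j$ (there are none if $n=2$). These fields are divergence free and lower the degree by $2$. Their span projects isomorphically onto $H^{1,0}$, and we identify the two.

Let $\cW$ be the space of smooth functions $h$ of degree $4$ such that
\[
Y_0h=0,\qquad\oY_bh=0\quad(b\geq1).
\]
It contains $\bar z_1^{\,q}w_1^{q+4}$ for all $q\geq0$. For $h\in\cW$, define a tensor $\phi_h$ on $X$ by
\[
\phi_h(\oY_0)=hY_0,\qquad\phi_h(\oY_b)=0\quad(b\geq1).
\]
Its graph is involutive, since $[\oY_b,\oY_0+hY_0]=(\oY_bh)Y_0=0$ for $b\geq1$. We take $W=\{\phi_h:h\in\cW\}$. When $h$ is a polynomial in $w$ alone, $\phi_h$ is a family of Rossi spheres \cite{Ros65}.

For any $\phi$, let $f$ be the coefficient of $Y_0$ in $\phi(\oY_0)$. Then $\langle\phi,\phi_h\rangle=\langle f,h\rangle$ and $\|\phi_h\|=\|h\|$. In view of (2), assertion (3) reduces to the following statement: if $\phi\to0$, $\alpha\to\id$, and $\phi'=\alpha^*\phi$ is nonnegative, then
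\begin{equation}\label{goal}
\langle f,h\rangle=o(1)\|\phi\|\,\|h\|,\qquad\text{uniformly in }h\in\cW.
\end{equation}

\subsubsection*{Spherical harmonics}

Decompose functions on $\Sigma$ into products of spherical harmonics of bidegree $(p,q)$ in $z$ and $(r,s)$ in $w$. Such a product has weight $p-q$ and degree $p-q+r-s$. The field $Y_0$ shifts $(p,q)$ to $(p-1,q+1)$, the other $Y_b$ shift $(r,s)$ in the same way, and the conjugate fields shift in the opposite direction. The eigenvalues are \cite{Fol72}
\begin{align*}
Y_0^*Y_0&=p(q+1),&\textstyle\sum_{b\geq1}Y_b^*Y_b&=r(s+n-2),\\
\oY_0^*\oY_0&=q(p+1),&\textstyle\sum_{b\geq1}\oY_b^*\oY_b&=s(r+n-2).
\end{align*}
Put $\mu=(p+1)(q+1)+(r+1)(s+1)$ and $\|u\|_j^2=\sum\mu^j\|u_{pqrs}\|^2$. Then
\[
\|Y_bu\|_j+\|\oY_bu\|_j\leq C\|u\|_{j+1}\qquad(j=0,1).
\]

\begin{lem}\label{harm}
\emph{(a)} If $v$ has degree $1$ and only negative weights, then $\|v\|\leq\|\oY_0v\|$ and $\|v\|_1\leq C\sum_{b\geq0}\|\oY_bv\|$.

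\emph{(b)} In degree $4$, the operator $\Box=Y_0^*Y_0+\sum_{b\geq1}\oY_b^*\oY_b$ has kernel $\cW$, and $\|G\|_2\leq C\|\Box G\|$ for $G\perp\cW$. The elements of $\cW$ have only weights $\leq0$.
\end{lem}

\begin{proof}
In a fixed degree, $\mu\leq C(pq+rs+|p-q|+1)$. In both cases the relevant eigenvalue is at least $pq+rs$, so only $|p-q|+1$ has to be bounded. In (a) we have $1\leq|p-q|\leq q\leq q(p+1)$. In (b), if $p\geq1$, then $|p-q|+1\leq2p(q+1)$. If $p=0$, then $r=q+s+4$. Either $s=0$, which gives the kernel, or $|p-q|+1\leq rs$.
\end{proof}

\subsubsection*{The inequality}

Denote the Hermitian product of vectors by $(\cdot|\cdot)$. Lift $\alpha$ to the diffeomorphism $\ha(z,w)=(z',w')$ of $\Sigma$ such that $(w'|w)>0$. It commutes with the diagonal circle and tends to the identity. The next proof separates positive and negative frequencies, in the spirit of \cite{BE90} and \cite[section 3]{Biq02a}; here this is done for the map $\ha$ itself.

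\begin{lem}\label{key}
Uniformly in $h\in\cW$, we have $\langle f\circ\ha,h\rangle=o(1)\|\phi\|\,\|h\|$.
\end{lem}

\begin{proof}
For $\xi=(\xi_z,\xi_w)\in\C^{n+1}$, put $\ell(\xi)=(\xi_w|w)$. Let $a=\ha/(w'|w)$. This is a $\C^{n+1}$-valued function of degree $1$, with $\ell(a)=1$ and $a\to x$. Put
\[
T_b=\oY_b+\phi'(\oY_b),\qquad E_b(a)=T_ba-\ell(T_ba)\,a.
\]
Let $\psi_b\in\C^{n+1}$ be the derivative of $x$ along $\phi(\oY_b)$.

Since $\alpha$ carries $\phi'$ to $\phi$, we have $d\ha(T_b)=\bar e+\phi(\bar e)$ modulo the diagonal generator, where $\bar e=\oY_b+o(1)$ is of type $(0,1)$. As $\bar e$ kills $x$, it follows that $T_ba\equiv\psi_b\circ\ha+o(1)|\phi|\circ\ha$ modulo $a$. The map $\xi\mapsto\xi-\ell(\xi)a$ kills $a$, and the $w$-component of $\psi_b\circ\ha$ is orthogonal to $w'$. Hence, in $L^2$,
\begin{equation}\label{E1}
E_b(a)=\psi_b\circ\ha+o(1)\|\phi\|.
\end{equation}

Split $a=a_++v$ into its parts of weight $\geq0$ and of weight $<0$. Then $a_+\to x$ and $\ell(v)=0$. Since $\ell(T_ba_+)\to\ell(\oY_bx)=0$, we have in $L^2$
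\begin{equation}\label{E2}
\begin{split}
E_b(a)-E_b(a_+)&=T_bv-\ell(T_bv)\,a-\ell(T_ba_+)\,v\\
&=\oY_bv-\ell(\oY_bv)\,x+o(1)\|v\|_1.
\end{split}
\end{equation}
Differentiating $\ell(v)=0$ gives $\ell(\oY_bv)=-(v_w|Y_bw)$. This vanishes for $b=0$, and is bounded by $C|v|$ for all $b$.

The field $\oY_b$ raises weights by $\nu_b$, where $\nu_0=2$ and $\nu_b=0$ for $b\geq1$. Because $\phi'$ is nonnegative, $E_b(a_+)$ has only weights $\geq\nu_b$. Let $\pi_b$ be the projection onto the weights $<\nu_b$. It kills $E_b(a_+)$ and fixes $\oY_bv$. So (\ref{E1}) and (\ref{E2}) give
\begin{align*}
\oY_0v&=\pi_0(\psi_0\circ\ha)+o(1)(\|\phi\|+\|v\|_1),\\
\|\oY_bv\|&\leq C(\|\phi\|+\|v\|)+o(1)\|v\|_1.
\end{align*}
By lemma \ref{harm}(a), we get $\|v\|_1\leq C\|\phi\|$, and therefore
\[
\pi_0(\psi_0\circ\ha)=\oY_0v+o(1)\|\phi\|.
\]

Pair this identity with $hY_0x=h\,(\bar z_2,-\bar z_1,0)$. This function is fixed by $\pi_0$. It is killed by $Y_0$, hence orthogonal to $\oY_0v$. Thus $\langle\psi_0\circ\ha,hY_0x\rangle=o(1)\|\phi\|\,\|h\|$. Finally $(\psi_0\circ\ha\,|\,Y_0x)=f\circ\ha+o(1)|\phi|\circ\ha$ pointwise, which proves the lemma.
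\end{proof}

It remains to see that composition with $\ha$ almost preserves $\cW$.

\begin{lem}\label{szego}
For $h\in\cW$ there is $h''\in\cW$ with $\|h\circ\ha-h''\|=o(1)\|h\|$, uniformly in $h$.
\end{lem}

\begin{proof}
Put $h'=h\circ\ha$, and let $Y$ run over $Y_0,\oY_1,\dots,\oY_m$. The field $\ha^*Y=Y+R_Y$ kills $h'$. Since $\alpha$ preserves $H$, the field $R_Y$ is a combination of the $Y_b$, the $\oY_b$ and the diagonal generator, with coefficients tending to $0$ in $C^\infty$. The diagonal generator acts as a scalar in each degree. Write $h'=h''+\Box G$ with $h''\in\cW$ and $G\perp\cW$. Then
\[
\|\Box G\|^2=\sum_Y\langle YG,Yh'\rangle=-\sum_Y\langle R_Y^*YG,h'\rangle\leq o(1)\|G\|_2\|h'\|.
\]
We conclude by lemma \ref{harm}(b).
\end{proof}

The Jacobian of $\ha$ tends to $1$. So, up to errors $o(1)\|\phi\|\,\|h\|$, we have
\[
\langle f,h\rangle=\langle f\circ\ha,h\circ\ha\rangle=\langle f\circ\ha,h''\rangle=0
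\]
by lemmas \ref{szego} and \ref{key}. This is (\ref{goal}), and theorem \ref{main} is proved.\qed

\begin{rem}
The tensors in $W$ have Fourier coefficients only in degrees $k\leq-4$. In degree $k$ they represent $H^1(P^1,T_{P^1}(k))\otimes H^0(P^{n-2},\cO(-k))$, one of the summands of the infinitesimal obstruction space computed in \cite[Lemme 2.5]{Biq02b}. These particular representatives solve the nonlinear integrability equation exactly. This is why no dimension needs a separate treatment.
\end{rem}

\begin{thebibliography}{Biq02b}

\bibitem[BD91]{BD91} J.~Bland and T.~Duchamp, Moduli for pointed convex domains, \emph{Invent. Math.} \textbf{104} (1991), 61--112.

\bibitem[BE90]{BE90} D.~M. Burns and C.~L. Epstein, Embeddability for three-dimensional CR-manifolds, \emph{J. Amer. Math. Soc.} \textbf{3} (1990), 809--841.

\bibitem[Biq02a]{Biq02a} O.~Biquard, M\'etriques autoduales sur la boule, \emph{Invent. Math.} \textbf{148} (2002), 545--607.

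\bibitem[Biq02b]{Biq02b} O.~Biquard, Sur des vari\'et\'es de Cauchy-Riemann dont la forme de Levi a une valeur propre positive, arXiv:math/0202277.

\bibitem[Bla94]{Bla94} J.~S. Bland, Contact geometry and CR structures on $S^3$, \emph{Acta Math.} \textbf{172} (1994), 1--49.

\bibitem[CE20]{CE20} S.~N. Curry and P.~Ebenfelt, Deformations and embeddings of three-dimensional strictly pseudoconvex CR manifolds, arXiv:2007.00547.

\bibitem[CGS03]{CGS03} B.~Coupet, H.~Gaussier and A.~Sukhov, Riemann maps in almost complex manifolds, arXiv:math/0307332.

\bibitem[Eps92]{Eps92} C.~L. Epstein, CR-structures on three-dimensional circle bundles, \emph{Invent. Math.} \textbf{109} (1992), 351--403.

\bibitem[FN72]{FN72} A.~Fujiki and S.~Nakano, Supplement to ``On the inverse of monoidal transformation'', \emph{Publ. Res. Inst. Math. Sci.} \textbf{7} (1971/72), 637--644.

\bibitem[Fol72]{Fol72} G.~B. Folland, The tangential Cauchy-Riemann complex on spheres, \emph{Trans. Amer. Math. Soc.} \textbf{171} (1972), 83--133.

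\bibitem[Gra59]{Gra59} J.~W. Gray, Some global properties of contact structures, \emph{Ann. of Math.} \textbf{69} (1959), 421--450.

\bibitem[Kir79]{Kir79} G.~K. Kiremidjian, A direct extension method for CR structures, \emph{Math. Ann.} \textbf{242} (1979), 1--19.

\bibitem[Kod63]{Kod63} K.~Kodaira, On stability of compact submanifolds of complex manifolds, \emph{Amer. J. Math.} \textbf{85} (1963), 79--94.

\bibitem[Lem81]{Lem81} L.~Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} \textbf{109} (1981), 427--474.

\bibitem[Lem92]{Lem92} L.~Lempert, On three-dimensional Cauchy-Riemann manifolds, \emph{J. Amer. Math. Soc.} \textbf{5} (1992), 923--969.

\bibitem[MS04]{MS04} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

\bibitem[Nak71]{Nak71} S.~Nakano, On the inverse of monoidal transformation, \emph{Publ. Res. Inst. Math. Sci.} \textbf{6} (1970/71), 483--502.

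\bibitem[Pal61]{Pal61} R.~S. Palais, Equivalence of nearby differentiable actions of a compact group, \emph{Bull. Amer. Math. Soc.} \textbf{67} (1961), 362--364.

\bibitem[Ros65]{Ros65} H.~Rossi, Attaching analytic spaces to an analytic space along a pseudoconcave boundary, in \emph{Proc. Conf. Complex Analysis (Minneapolis, 1964)}, Springer, 1965, 242--256.

\bibitem[Web78]{Web78} S.~M. Webster, On the reflection principle in several complex variables, \emph{Proc. Amer. Math. Soc.} \textbf{71} (1978), 26--28.

\end{thebibliography}
\end{document}
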